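\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eH}{\mathbb H}
\newcommand{\eR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{\bf\Large Symmetrization without Mixing: An Empirical Process Theory for Large-Scale Curve Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Empirical process theory for independent data rests on symmetrization. For time series it is usually replaced by blocking, which requires $\beta$-mixing and fails even for simple autoregressions of curves. We prove that symmetrization itself holds for arbitrary transformations of a Gaussian sequence whose spectrum is bounded above and below. For every class of functions, the supremum of the empirical process and its Rademacher version bound each other up to a factor $4\sqrt K$, where $K$ is a spectral condition number. The factor has the optimal order and does not depend on the dimension. No mixing, stationarity, smoothness or tail assumption is needed. For distribution-free bounds the factor improves to order $\sqrt M\log(6/\kappa)$, where $M$ is the {\it functional stability measure} of Guo and Qiao and $\kappa$ is its lower counterpart. A counterexample shows that $M$ alone is insufficient and that some power of $\log(1/\kappa)$ is unavoidable. We also obtain Talagrand's inequality, a Vapnik--Chervonenkis inequality with effective sample size $n/M$, and the uniform entropy Donsker theorem. As applications, we estimate the covariance matrix function of nonstationary curves at the Gaussian rate under four moments, and we bound the risk of sparse quantile autoregression.
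\end{abstract}

\section{Introduction}

A large-scale curve time series records $p$ curves $X_t=(X_{t1},\dots,X_{tp})$ at times $t=1,\dots,n$, with $p$ possibly much larger than $n$. Guo and Qiao (2018, 2023) developed a nonasymptotic theory for such data in the stationary Gaussian case. They asked which dependence condition makes the sample covariance function consistent, and how the dependence enters its error. Their answer is a single spectral quantity, the functional stability measure. Their argument uses an inequality for Gaussian quadratic forms, so it does not reach heavy-tailed curves, robust estimators or non-quadratic losses. Non-Gaussian and nonstationary processes are the first open problem they list.

For independent observations, one tool handles all of these cases. If $\eps_1,\dots,\eps_n$ are independent random signs and $\cF$ is a class of functions, then
\begin{equation}\label{classical}
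E\sup_{f\in\cF}\Big|\sum_{t=1}^n\{f(X_t)-Ef(X_t)\}\Big|\le 2E\sup_{f\in\cF}\Big|\sum_{t=1}^n\eps_tf(X_t)\Big|.
\end{equation}
Given the data, the right side is the supremum of a sub-Gaussian process. Vapnik--Chervonenkis (VC) theory, the contraction principle and Rademacher complexity all enter statistics through (\ref{classical}). Its proof exchanges single observations with those of an independent copy of the sample, and this exchange destroys serial dependence. The standard remedy couples blocks of observations with independent blocks, which requires $\beta$-mixing. For curves this is a serious restriction: the autoregression $Z_t=\rho Z_{t-1}+e_t$ with infinite-dimensional Gaussian noise is not $\beta$-mixing for any $\rho\ne0$. Two questions arise. {\it (i) Does symmetrization hold under a purely spectral condition, with a constant free of the dimension? (ii) Does the functional stability measure determine the effective sample size for general statistics?}

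We answer both for observations $X_t=G_t(Z_t)$, where $(Z_t)$ is a Gaussian sequence in a Hilbert space and the $G_t$ are arbitrary measurable maps. Theorem~\ref{thm.sym} shows that (\ref{classical}) and its converse hold whenever the spectrum of $(Z_t)$ is bounded above and below, and Proposition~\ref{prop.sharp} shows that this condition is necessary for the pair of inequalities. Theorems~\ref{thm.log} and \ref{thm.vc} show that the effective sample size is $n/M$, where $M$ is the functional stability measure, with the lower spectral bound entering only through its logarithm. Theorem~\ref{thm.counter} shows that the lower bound cannot be dropped: a stationary process with $M\le3$ can have all $n$ observations inside a set of probability less than $0.001$, taken from a class of VC dimension $O(\log n)$.

The main idea is as follows. A dependent sample cannot be exchanged, one observation at a time, with an independent copy. It can be exchanged with a suitably correlated copy. We show that a short chain of such exchangeable pairs leads from the sample to an exactly independent copy, and that the length of the chain depends only on the spectral bounds.

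{\bf Related literature}. The independent theory is due to Vapnik and Chervonenkis (1971), Gin\'e and Zinn (1984) and Talagrand (1996), among others; see van der Vaart and Wellner (1996). Mixing sequences are treated by Yu (1994), Arcones and Yu (1994), Mohri and Rostamizadeh (2009) and Pouzo (2024). Adams and Nobel (2010) prove uniform convergence over VC classes for all ergodic processes, without a rate. For functions of finite-dimensional Gaussian sequences, Arcones (1994) gives uniform limit theorems under bracketing conditions, and Milesis and Zheng (2026) give maximal inequalities for real partial sums. In high dimensions, the stability measure originates in Basu and Michailidis (2015), and Fang, Guo and Qiao (2022) extend the covariance bounds to sub-Gaussian linear processes.

Three results are closest to ours. Bryc and Smole\'nski (1993) compare moments of real sums with their randomly signed versions under a maximal correlation condition. Dagan et al.\ (2019) bound uniform deviations by the Gaussian complexity under a high-temperature condition, which requires bounded interactions and so excludes correlated Gaussian variables. Hill (2025) symmetrizes maxima of dependent sums up to an additive Gaussian approximation error. We know of no earlier inequality of the form (\ref{classical}), for arbitrary classes, under a spectral condition.

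Several ingredients are borrowed. Each exchangeable pair in our chain is a Gaussian knockoff pair in the sense of Barber and Cand\`es (2015) and Cand\`es et al.\ (2018). Rotating a Gaussian vector into an independent copy is the device of Maurey and Pisier (Pisier, 1986). The counterexample is modelled on secret sharing (Shamir, 1979). What is new is the finite chain of knockoffs, its multiscale refinement and the counterexample. The remaining results combine these with established techniques, which we credit where they are used.

{\bf Outline of the paper}. Section~\ref{sec.main} states the dependence conditions and the general theory. Section~\ref{sec.app} applies it to non-Gaussian curves, and Section~\ref{sec.disc} lists open problems. The Appendix contains the proofs.

{\bf Notation}. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $A\preceq B$ if $B-A$ is a nonnegative operator. The $L^q$ norm of a random variable is $\|\cdot\|_q$, and $\|a(f)\|_\cF=\sup_{f\in\cF}|a(f)|$. Function classes are countable, to avoid questions of measurability. The signs $\eps_t$ are independent, uniform on $\{-1,1\}$ and independent of everything else. Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is an arbitrary convex nondecreasing function. The number of $L^2(Q)$-balls of radius $u$, centered in $\cF$, needed to cover $\cF$ is $N(u,\cF,Q)$. For a matrix $B=(B_{jk})$ of kernels, $\|\cdot\|_\cS$ is the Hilbert--Schmidt norm, $\|B\|_{\max}=\max_{j,k}\|B_{jk}\|_\cS$ and $\|B\|_\infty=\max_j\sum_k\|B_{jk}\|_\cS$.

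\section{Main results}\label{sec.main}

Let $\eH$ be a separable Hilbert space, for example $L_2(\mathcal U)^p$ for a compact interval $\mathcal U$. Let $Z=(Z_1,\dots,Z_n)$ be a centered Gaussian element of $\eH^n$ with covariance operator $\Gamma=(\Gamma_{st})$, and put $\Delta=\mathrm{diag}(\Gamma_{11},\dots,\Gamma_{nn})$. We observe
\[
X_t=G_t(Z_t),\qquad t=1,\dots,n,
\]
where the $G_t$ are measurable maps into a common measurable space. For a class $\cF$ of real functions with $E|f(X_t)|<\infty$, define
\[
S=\Big\|\sum_t\{f(X_t)-Ef(X_t)\}\Big\|_\cF,\quad
R=\Big\|\sum_t\eps_tf(X_t)\Big\|_\cF,\quad
\bar R=\Big\|\sum_t\eps_t\{f(X_t)-Ef(X_t)\}\Big\|_\cF.
\]
Since $X_t$ may contain the label $t$, the functions may depend on time.

\subsection{Two-sided functional stability}

\begin{condition}\label{c1}
There are constants $0<\kappa\le1\le M<\infty$ such that $\kappa\Delta\preceq\Gamma\preceq M\Delta$.
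\end{condition}

\begin{condition}\label{c2}
There are a constant $K\ge1$ and a nonnegative block diagonal operator $D=\mathrm{diag}(D_1,\dots,D_n)$ such that $D\preceq\Gamma\preceq KD$.
\end{condition}

We make four comments. First, the two conditions differ only in their constants. Condition~\ref{c1} gives Condition~\ref{c2} with $K=M/\kappa$, and Condition~\ref{c2} gives Condition~\ref{c1} with $M=1/\kappa=K$. Independence corresponds to $M=\kappa=K=1$.

Second, let $(Z_t)$ be stationary, with marginal covariance $\Gamma_0$ and spectral density operator $\Omega_\theta$. By Parseval's identity, Condition~\ref{c1} holds for every $n$ if
\[
\kappa\Gamma_0\preceq2\pi\Omega_\theta\preceq M\Gamma_0\quad\text{for almost all }\theta\in[-\pi,\pi].
\]
The smallest such $M$ is the functional stability measure. (We use complex test functions; restricting to real ones changes $M$ by at most a factor of two.) For a vector functional autoregression $Z_t=AZ_{t-1}+e_t$ with noise covariance $\Sigma_e$, suppose that $A\Sigma_e^{1/2}=\Sigma_e^{1/2}B$ for a bounded operator $B$ of spectral radius less than one. Then Condition~\ref{c2} holds with $K=\sup_{|z|=1}\|I-zB\|^2\sup_{|z|=1}\|(I-zB)^{-1}\|^2$.

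Third, the conditions imply neither $\beta$-mixing nor summable autocovariances. For $Z_t=\rho Z_{t-1}+e_t$ with $0<|\rho|<1$, we may take $M=1/\kappa=(1+|\rho|)/(1-|\rho|)$. If $\Sigma_e$ has infinite rank, the average product of the first $m$ standardized principal component scores of $Z_0$ and $Z_h$ tends to $\rho^h$ as $m\to\infty$. Under independence it would tend to $0$, so every $\beta$-mixing coefficient equals one. A spectral density with a jump is also allowed, and its autocovariances are not summable.

Fourth, the marginal laws of the $X_t$ are unrestricted. Examples include Gaussian copula curves with heavy tails, stochastic volatility curves, and binary or count curves. Curves observed with noise at random design points are covered too, because appending coordinates that are independent of $Z$ and across time leaves $M$, $\kappa$ and $K$ unchanged. If $X_t$ depends on a window $(Z_t,\dots,Z_{t+h})$, we split the times into $h+1$ residue classes. The windows in one class are disjoint and satisfy Condition~\ref{c2} with the same $K$.

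\subsection{Symmetrization inequalities}

\begin{theorem}\label{thm.sym}
Suppose that Condition~\ref{c2} holds. Then for every class $\cF$ and every $\Phi$,
\begin{equation}\label{sym}
E\Phi\Big(\frac{\bar R}{4\sqrt K}\Big)\le E\Phi(S)\le E\Phi\big(4\sqrt K\,\bar R\big).
\end{equation}
The second inequality also holds with $R$ in place of $\bar R$.
\end{theorem}

There is no blocking and no remainder term in (\ref{sym}), and the Rademacher sum is evaluated at the observed sample. The norm of a separable Banach space is a countable supremum of linear functionals, so the theorem applies to sums in every such space. For bounded $K$ it gives a necessary and sufficient condition for the uniform law of large numbers: $ES/n\to0$ if and only if $E\bar R/n\to0$. The order of the indices plays no role, so spatial and network data are included.

\begin{proposition}\label{prop.sharp}
(i) Suppose that (\ref{sym}) holds with a constant $C_0$ in place of $4\sqrt K$, for $\Phi(x)=x^2$, all maps $G_t$ and all $\cF$. Then Condition~\ref{c1} holds with $M=1/\kappa=C_0^2$.

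(ii) For each $K\ge1$, neither inequality in (\ref{sym}) holds under Condition~\ref{c2} with a constant smaller than $\sqrt{K/2}$, even for stationary real sequences.
\end{proposition}

The ratio $M/\kappa$ can be much larger than $M$. Most bounds on Rademacher sums, however, use only the marginal laws of the sample, and for these the dependence on $\kappa$ nearly disappears. Let $Z^*$ be independent of $Z$, with independent components that have the same marginal laws as those of $Z$. For $0\le r\le1$, put
\[
Z^{(r)}=\sqrt r\,Z+\sqrt{1-r}\,Z^*,\qquad X_t^{(r)}=G_t(Z_t^{(r)}),\qquad R^{(r)}=\Big\|\sum_t\eps_tf(X_t^{(r)})\Big\|_\cF.
\]
Each $X_t^{(r)}$ has the law of $X_t$. From now on, write
\[
\ell=\log_2(6/\kappa),\qquad L=4\sqrt M\,\ell.
\]

\begin{theorem}\label{thm.log}
Suppose that Condition~\ref{c1} holds. Then for every class $\cF$ and every $\Phi$,
\[
E\Phi(S)\le\sup_{0\le r\le1}E\Phi\big(LR^{(r)}\big).
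\]
\end{theorem}

The factor $\sqrt M$ is optimal, by the first example in the proof of Proposition~\ref{prop.sharp}. Bounds on Gaussian quadratic forms need no lower spectral bound, so one might expect that $\kappa$ can be removed altogether. It cannot.

\begin{theorem}\label{thm.counter}
There is an absolute constant $C$ with the following property. For every $n\ge3$ there exist a stationary finite-dimensional Gaussian sequence $(Z_t)$ and a countable class $\mathcal A$ of Borel sets such that:
\begin{itemize}
\item[(i)] Condition~\ref{c1} holds at every sample size, with $M=3$ and $\kappa=\exp(-Cn^2\log n)$;
\item[(ii)] the VC dimension of $\mathcal A$ is at most $C\log n$;
\item[(iii)] $E\sup_{A\in\mathcal A}\big|n^{-1}\sum_{t=1}^nI(Z_t\in A)-P(Z_1\in A)\big|\ge1/2$.
\end{itemize}
\end{theorem}

In this example $ES\ge n/2$, while the Rademacher average is $O(\sqrt{n\log n})$ at every set of $n$ points. So the functional stability measure alone gives no useful control of general empirical processes, although by (\ref{BL}) below it gives Bernstein's inequality for each single function. The example also shows that the factor $\ell$ in Theorem~\ref{thm.log} cannot be replaced by $\ell^{1/5}$.

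\subsection{Concentration bounds}

The next theorem is Talagrand's inequality with $n$ replaced by $n/K$.

\begin{theorem}\label{thm.tal}
Suppose that Condition~\ref{c2} holds and that $|f(X_t)-Ef(X_t)|\le b$ for all $f\in\cF$ and all $t$. Let $w=\sup_f\sum_t\var f(X_t)+16\sqrt K\,b\,E\bar R$. Then for every $x>0$,
\[
P\big\{S>ES+7\sqrt{Kwx}+4Kbx\big\}\le e^{-x}.
\]
\end{theorem}

For classes of VC type, the leading term depends on $M$ alone. Let $\bar P$ be the average of the marginal laws of $X_1,\dots,X_n$.

\begin{theorem}\label{thm.vc}
Suppose that Condition~\ref{c1} holds. Let $|f|\le1$ and $\bar Pf^2\le\sigma^2$ for all $f\in\cF$, where $0<\sigma\le1$. Assume that there are $A\ge e$ and $v\ge1$ such that $N(u,\cF,Q)\le(A/u)^v$ for all $0<u\le1$ and all probability measures $Q$. Then for every $x\ge1$, with probability at least $1-e^{-x}$,
\[
\frac Sn\lesssim\sigma\sqrt{\frac{M\{v\log(A/\sigma)+x\}}n}+\frac{M\ell^2\{v\log(A\ell/\sigma)+x\}}n.
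\]
\end{theorem}

We add two remarks. First, the leading term is the bound for $n/M$ independent observations. The lower spectral bound affects only the second term, through its logarithm. Second, for a class of sets of VC dimension $d\ge1$ we may take $v\lesssim d$ and $A$ absolute (van der Vaart and Wellner, 1996, Theorem~2.6.4). This gives
\[
ES/n\lesssim\sqrt{Md/n}+Md\,\ell^2(\log\ell)/n,
\]
which is the VC inequality with no logarithm of $n$ or of the dimension.

\subsection{Weak convergence}

Now let $(Z_t)$ be stationary, let $G_t=G$, and let $P$ be the law of $X_1$. If $F>0$ is an envelope of $\cF$, define
\[
\mathcal J(\delta)=\int_0^\delta\sup_Q\sqrt{1+\log N(u\|F\|_{Q,2},\cF,Q)}\,du,
\]
where $Q$ ranges over the probability measures with $QF^2<\infty$.

\begin{theorem}\label{thm.donsker}
Suppose that Condition~\ref{c2} holds with the same $K$ for all $n$, and that $n^{-1}\var(\sum_{t\le n}\langle u,Z_t\rangle)$ converges for each $u\in\eH$. If $PF^2<\infty$ and $\mathcal J(1)<\infty$, then
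\[
\mathbb G_nf=n^{-1/2}\sum_{t=1}^n\{f(X_t)-Pf\}
\]
converges weakly in $\ell^\infty(\cF)$ to a tight centered Gaussian process with covariance $\lim_n\cov(\mathbb G_nf,\mathbb G_ng)$.
\end{theorem}

The variance assumption holds if the spectral density is continuous at frequency zero. The assumptions on $\cF$ are those of the uniform entropy Donsker theorem for independent data. In particular, the envelope needs only two moments.

\section{Applications to non-Gaussian curves}\label{sec.app}

\subsection{Covariance matrix functions}

Let $X_t=(X_{t1},\dots,X_{tp})$ take values in $L_2(\mathcal U)^p$ and have mean zero. Stationarity is not assumed. Put $\widehat\Sigma=n^{-1}\sum_tX_t\otimes X_t$ and $\Sigma=E\widehat\Sigma$. In each of the usual functional matrix norms, Theorem~\ref{thm.sym} identifies the expected error of $\widehat\Sigma$, up to the factor $4\sqrt K$, with the expected norm of $n^{-1}\sum_t\eps_t\{X_t\otimes X_t-E(X_t\otimes X_t)\}$.

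To state explicit rates, let $\nu=\max_{t,j}E\|X_{tj}\|^4$ and $n_*=n/(M\ell^2)$. For heavy tails we truncate in norm, as Catoni and Giulini (2018) do for independent data:
\[
\widetilde\Sigma_{jk}=\frac1n\sum_{t=1}^n\min\Big(1,\frac{\tau}{\|X_{tj}\|\,\|X_{tk}\|}\Big)X_{tj}\otimes X_{tk}.
\]

\begin{theorem}\label{thm.cov}
Suppose that Condition~\ref{c1} holds and that $0<\nu<\infty$.

(i) If $E\|X_{tj}\|^a\le\mu^a$ for some $a\ge4$ and all $t,j$, then
\[
E\|\widehat\Sigma-\Sigma\|_{\max}\lesssim\sqrt{\frac{\nu\log(2p)}{n_*}}+\frac{\mu^2(np)^{2/a}\log(2p)}{n_*}.
\]

(ii) Let $x\ge1$ and $\tau^2=\nu n_*/\{\log(2p)+x\}$. Then, with probability at least $1-e^{-x}$,
\[
\|\widetilde\Sigma-\Sigma\|_{\max}\lesssim\sqrt{\frac{\nu\{\log(2p)+x\}}{n_*}}.
\]
\end{theorem}

For stationary Gaussian curves with $\max_jE\|X_{tj}\|^2=\lambda_0$, Guo and Qiao (2018) obtain the rate $M\lambda_0(\log p/n)^{1/2}$, with no condition on $\kappa$. In that case $\nu\le3\lambda_0^2$. Part (ii) attains the same order in $n$ and $p$ with only four moments and without stationarity, and it has $\sqrt M\ell$ in place of $M$.

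The usual thresholding step (Bickel and Levina, 2008) then gives consistency for the whole matrix. Let $\gamma$ be the bound in (ii), and set to zero each entry of $\widetilde\Sigma$ whose norm is at most $\gamma$. If every row of $\Sigma$ has at most $s$ nonzero entries, then on the event in (ii) the error in $\|\cdot\|_\infty$ is at most $2s\gamma$.

\subsection{Sparse quantile autoregression}

Let $Z_1,\dots,Z_{n+1}$ be stationary and let $X_t=G(Z_t)\in L_2(\mathcal U)^p$ with $\|X_{tj}\|\le1$, for instance after a bounded transformation of each curve. Let $Y_t=g(Z_{t+1})$ be a real feature of the next period, such as the peak of one curve. Let $\varrho(y,\cdot)$ be convex and $1$-Lipschitz, as the quantile, logistic and hinge losses are. On the group lasso ball $\mathcal B=\{\beta\in L_2(\mathcal U)^p:\sum_j\|\beta_j\|\le b\}$, define
\[
\widehat\beta\in\arg\min_{\beta\in\mathcal B}\sum_{t=1}^n\varrho(Y_t,\langle\beta,X_t\rangle),\qquad
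\mathcal R(\beta)=E\{\varrho(Y_1,\langle\beta,X_1\rangle)-\varrho(Y_1,0)\}.
\]

\begin{proposition}\label{prop.quant}
Suppose that $(Z_1,\dots,Z_{n+1})$ satisfies Condition~\ref{c2}. Then for every $x\ge1$, with probability at least $1-e^{-x}$,
\[
\mathcal R(\widehat\beta)-\inf_{\beta\in\mathcal B}\mathcal R(\beta)\lesssim b\sqrt{K(\log p+x)/n}.
\]
\end{proposition}

This is the usual bound for $n/K$ independent observations. The model may be misspecified, the response needs no moments, and no condition is placed on the eigenvalues of the curves.

\section{Discussion}\label{sec.discussion}\label{sec.disc}

Three problems remain open. First, the latent sequence in our results is Gaussian. The theory covers arbitrary marginal laws, but it does not cover general linear processes with non-Gaussian innovations or nonlinear autoregressions. The proof of Theorem~\ref{thm.sym} applies to any process that can be joined to an independent copy by a short chain of coordinatewise exchangeable pairs, and it would be useful to know which processes have this property. Second, the optimal dependence on $\kappa$ in Theorem~\ref{thm.log} lies between $\ell^{1/5}$ and $\ell$, and we have not determined it. Third, the Rademacher sum in Theorem~\ref{thm.sym} is observable, so data-driven confidence sets would follow from an upper confidence bound for $K$.

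\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\appendix
\section{Technical proofs}

We use three standard facts about Rademacher sums (Ledoux and Talagrand, 1991, Chapters 4 and 11). Let $T\subset\eR^n$ be bounded.

(F1) {\it Contraction}. If each $\varphi_t$ is $1$-Lipschitz with $\varphi_t(0)=0$, then
\[
E\Phi\Big(\sup_{a\in T}\Big|\sum_t\eps_t\varphi_t(a_t)\Big|\Big)\le E\Phi\Big(2\sup_{a\in T}\Big|\sum_t\eps_ta_t\Big|\Big).
\]

(F2) {\it Dudley's bound}. Suppose that $T$ has radius at most $\tau$ and covering numbers $N(u)$ in the norm $\|a\|_{(n)}=(n^{-1}\sum_ta_t^2)^{1/2}$. Then, for $q\ge1$,
\[
\Big\|\sup_{a\in T}\Big|\sum_t\eps_ta_t\Big|\Big\|_q\lesssim\sqrt n\Big\{\int_0^\tau\sqrt{1+\log N(u)}\,du+\tau\sqrt q\Big\}.
\]

(F3) {\it Maxima in Hilbert space}. For fixed vectors $y_{tk}$, $k\le m$, and $q\ge2$,
\[
\Big\|\max_k\Big\|\sum_t\eps_ty_{tk}\Big\|\Big\|_q\le e\sqrt{q+\log m}\,\max_k\Big(\sum_t\|y_{tk}\|^2\Big)^{1/2}.
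\]
This is the Kahane--Khintchine inequality with exponent $q+\log m$, followed by bounding the maximum by the sum.

We write $f_t=f\circ G_t$ for the function on $\eH$ induced by $f\in\cF$.

\subsection{A chain of exchangeable pairs}

For $y,y'\in\eH^n$ and $e\in\{-1,1\}^n$, put
\[
T_e(y,y')=\Big\|\sum_te_t\{f_t(y_t)-f_t(y'_t)\}\Big\|_\cF.
\]
This satisfies the triangle inequality in $(y,y')$, and it is unchanged when constants are subtracted from the $f_t$.

\begin{lemma}\label{lem.chain}
Let $Y$ be a centered Gaussian element of $\eH^n$ whose covariance $\Gamma$ satisfies Condition~\ref{c2}. Let $Y'$ be an independent copy, and put $Y^\theta=Y\cos\theta+Y'\sin\theta$. Fix $0<\theta\le\pi/2$ and let $N=\lceil\theta\sqrt K/\pi\rceil$. Then for all $e,e'\in\{-1,1\}^n$,
\[
E\Phi\{T_e(Y,Y^\theta)\}\le E\Phi\Big(4N\Big\|\sum_te'_tf_t(Y_t)\Big\|_\cF\Big).
\]
\end{lemma}

{\bf Proof}. Put $a=\theta/(2N)$ and $c=\cos a$. Then $0<a\le\pi/4$ and $a\le\pi/(2\sqrt K)$. Since $\tan(\pi x/4)\le x$ on $[0,1]$,
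\[
\frac{1-c}{1+c}=\tan^2(a/2)\le\frac1K.
\]
By Condition~\ref{c2}, the trace class operators
\[
\Gamma_U=\frac{(1+c)(\Gamma-D)}{2c},\qquad\Gamma_V=\frac{(1+c)D-(1-c)\Gamma}{2c}
\]
are therefore nonnegative. They satisfy
\[
\Gamma_U+\Gamma_V=\Gamma,\qquad c(\Gamma_U-\Gamma_V)=\Gamma-(1+c)D.
\]
Let $U,V,W$ be independent centered Gaussian elements with covariances $\Gamma_U,\Gamma_V,\Gamma$, and define
\[
Y_\pm=c(U+V)\pm W\sin a,\qquad\widetilde Y=U-V.
\]
Each of $Y_-$, $Y_+$ and $\widetilde Y$ has the law of $Y$.

We claim that $\widetilde Y$ is coordinatewise exchangeable with $Y_+$, and also with $Y_-$. The cross-covariance of $Y_\pm$ and $\widetilde Y$ is the self-adjoint operator $\Gamma-(1+c)D$. Hence $Y_\pm+\widetilde Y$ and $Y_\pm-\widetilde Y$ are independent, and the difference has the block diagonal covariance $2(1+c)D$. The $n$ components of the difference are thus independent and symmetric, and changing the signs of any of them preserves the joint law. Changing the sign of component $t$, with the sum held fixed, exchanges $Y_{\pm,t}$ and $\widetilde Y_t$. This proves the claim. It follows that $T_e(Y_\pm,\widetilde Y)$ and $T_{e'}(Y_\pm,\widetilde Y)$ have the same law.

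The pair $(Y_-,Y_+)$ has cross-covariance $\Gamma\cos2a$. It therefore has the same law as each pair $(Y^{2(i-1)a},Y^{2ia})$, $i=1,\dots,N$. Using the triangle inequality and the convexity of $\Phi$ in each inequality below, we obtain
\begin{align*}
E\Phi\{T_e(Y,Y^\theta)\}&\le E\Phi\{NT_e(Y_-,Y_+)\}\le\frac12\sum_\pm E\Phi\{2NT_e(Y_\pm,\widetilde Y)\}\\
&=\frac12\sum_\pm E\Phi\{2NT_{e'}(Y_\pm,\widetilde Y)\}\le E\Phi\Big(4N\Big\|\sum_te'_tf_t(Y_t)\Big\|_\cF\Big).\quad\square
\end{align*}

\subsection{Proofs of Theorem~\ref{thm.sym} and Proposition~\ref{prop.sharp}}

{\bf Proof of Theorem~\ref{thm.sym}}. Apply Lemma~\ref{lem.chain} with $Y=Z$ and $\theta=\pi/2$. Then $Y^\theta$ is independent of $Z$, and $N=\lceil\sqrt K/2\rceil\le\sqrt K$. By Jensen's inequality given $Z$, for all $e,e'$ and all constants $c_{tf}$,
\[
E\Phi\Big(\Big\|\sum_te_t\{f(X_t)-Ef(X_t)\}\Big\|_\cF\Big)\le E\Phi\Big(4\sqrt K\Big\|\sum_te'_t\{f(X_t)-c_{tf}\}\Big\|_\cF\Big).
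\]
For the upper bounds, take $e=(1,\dots,1)$ and average over $e'$, with $c_{tf}=Ef(X_t)$ or $c_{tf}=0$. For the lower bound, take $e'=(1,\dots,1)$ and $c_{tf}=Ef(X_t)$, average over $e$, and use the function $x\mapsto\Phi\{x/(4\sqrt K)\}$. $\square$

\medskip
{\bf Proof of Proposition~\ref{prop.sharp}}. Let $X_t=\langle u_t,Z_t\rangle$ and let $\cF$ contain only the identity. Then $ES^2=\langle u,\Gamma u\rangle$ and $E\bar R^2=\langle u,\Delta u\rangle$, which gives (i).

For (ii), take $X_t=Z_t$ real and stationary, so that $ES^2/n\to2\pi\Omega_0$ when the spectral density is continuous at zero. First let $2\pi\Omega_\theta$ equal $K$ for $|\theta|\le\pi/K$ and $1$ elsewhere. Then $ES^2/n\to K$ and $E\bar R^2/n\le2$. Condition~\ref{c1} holds here with $M=K$ and $\kappa=1/2$. Next let $2\pi\Omega_\theta$ equal $1$ for $|\theta|\le\pi/2$ and $K$ elsewhere. Then $ES^2/n\to1$ and $E\bar R^2/n\ge K/2$. Both sequences satisfy Condition~\ref{c2} with $D=I$. $\square$

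\subsection{Proof of Theorem~\ref{thm.log}}

The covariance of $Z^{(r)}$ is $r\Gamma+(1-r)\Delta$. It lies between $\{1-r(1-\kappa)\}\Delta$ and $M\Delta$, so added noise improves the lower bound. We add the noise in stages, each of which roughly doubles that bound.

Let $I=\lceil\log_2(1/\kappa)\rceil$ and $r_0=1$. For $0\le i\le I$, define
\[
\kappa_i=1-r_i(1-\kappa),\qquad r_{i+1}=r_i\cos^2\theta_i,
\]
where $\theta_i=\arcsin\sqrt{\kappa_i}$ for $i<I$ and $\theta_I=\pi/2$. For $i<I$ we have $1-\kappa_{i+1}=(1-\kappa_i)^2$. Hence $1-\kappa_I=(1-\kappa)^{2^I}\le e^{-1}$, and $\kappa_I\ge1/2$. Also $r_{I+1}=0$.

The element $Z^{(r_i)}$ satisfies Condition~\ref{c2} with $D=\kappa_i\Delta$ and $K_i=M/\kappa_i$. Put $N_i=\lceil\theta_i\sqrt{K_i}/\pi\rceil$. For $i<I$, the inequality $\theta_i\le\pi\sqrt{\kappa_i}/2$ gives $N_i\le\lceil\sqrt M/2\rceil\le\sqrt M$. Similarly $N_I\le\sqrt{2M}$. Therefore
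\[
N_*:=\sum_{i=0}^IN_i\le\sqrt M\{\log_2(1/\kappa)+1+\sqrt2\}\le\sqrt M\,\ell.
\]

Let $H_i(f)=\sum_tE\{f_t(Z_t^{(r_i)})\mid Z\}$. Then $H_0(f)=\sum_tf(X_t)$ and $H_{I+1}(f)=\sum_tEf(X_t)$. Fix $i$, let $Y=Z^{(r_i)}$, and take its copy $Y'$ independent of $(Z,Z^*)$. Given $Z$, the single component $Y_t^{\theta_i}$ is Gaussian with mean $\sqrt{r_{i+1}}Z_t$ and covariance $(1-r_{i+1})\Gamma_{tt}$. This is also the conditional law of $Z_t^{(r_{i+1})}$. The joint conditional laws may differ, but only the marginals enter $H_{i+1}$. Hence
\[
H_i(f)-H_{i+1}(f)=E\Big[\sum_t\{f_t(Y_t)-f_t(Y_t^{\theta_i})\}\,\Big|\,Z\Big].
\]
Now use convexity, then Jensen's inequality and Lemma~\ref{lem.chain} averaged over $e'$:
\[
E\Phi(S)\le\sum_i\frac{N_i}{N_*}E\Phi\Big(\frac{N_*}{N_i}\|H_i-H_{i+1}\|_\cF\Big)\le\sum_i\frac{N_i}{N_*}E\Phi\big(4N_*R^{(r_i)}\big).
\]
Since $4N_*\le L$, the theorem follows. $\square$

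\medskip
We record one consequence for later use. Each $Z^{(r)}$ satisfies Condition~\ref{c1} with the same $\kappa$, $M$ and $\Delta$, and $(Z^{(r)})^{(r')}$ has the law of $Z^{(rr')}$. So Theorem~\ref{thm.log} remains true, with the same right side, when $S$ is computed from any $X^{(r)}$.

\subsection{Proof of Theorem~\ref{thm.counter}}

We construct nearly independent vectors such that any two of them determine all the later ones.

{\it Step 1: the vectors}. Define $V_n,V_{n-1},\dots,V_1$ by backward recursion. Let $d_b=1+\sum_{t>b}\dim V_t$. For the pairs $a<b\le n$, let $W_{ab}$ be independent standard Gaussian vectors of dimension $d_b$. The vector $V_t$ has one slot for each pair containing $t$. With $\eta=1/(20n)$, slot $(a,b)$ holds
\[
W_{ab}\ \text{ in }V_a,\qquad W_{ab}+\eta(V_{b+1},\dots,V_n,0)\ \text{ in }V_b.
\]
Since $\dim V_b\le nd_b$, we have $d_{b-1}\le(n+1)d_b$. Hence $V=(V_1,\dots,V_n)$ has dimension $m\le(n+1)^n$.

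Let $\Theta\subset\eR^m$ consist of the vectors $\theta=(\theta_1,\dots,\theta_n)$ such that, for all $a<b$,
\begin{equation}\label{share}
\{\text{slot }(a,b)\text{ of }\theta_b\}-\{\text{slot }(a,b)\text{ of }\theta_a\}=\eta(\theta_{b+1},\dots,\theta_n,0).
\end{equation}
By construction, $V\in\Theta$.

{\it Step 2: the covariance}. Let $V^0$ be the vector obtained with $\eta=0$. Each $W_{ab}$ appears in it exactly twice, so $\cov(V^0)\preceq2I$, with identity diagonal blocks. We have $V=V^0+\eta BV$ for a linear map $B$ with $\|B\|\le n$, and so $\|(I-\eta B)^{-1}-I\|\le1/19$. Therefore $\cov(V)\preceq2(20/19)^2I\preceq2.22I$ and $\cov(V_t)\succeq(1-\sqrt2/19)^2I\succeq0.85I$. Put
\[
h_t=(1600nm)^{t-n-1},\qquad g_t=\frac{h_t}{40m},\qquad\delta=\frac{g_1}{10\sqrt m},
\]
and let $\widetilde V=V+\delta\xi$, where $\xi$ is an independent standard Gaussian vector. Then $\widetilde V$ satisfies Condition~\ref{c1} with $M=3$ and $\kappa=\delta^2/3$, and $\log(1/\delta)\lesssim n^2\log n$.

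Take independent copies $\widetilde V^{[k]}$, $k\in\mathbb Z$, and define the stationary sequence
\[
Z_t=\big(\widetilde V_1^{[t-1]},\dots,\widetilde V_n^{[t-n]}\big)\in\eR^m.
\]
The $n$ blocks of $Z_t$ are independent. For any finitely supported sequence of vectors $u_t=(u_{t1},\dots,u_{tn})$,
\[
\var\sum_t\langle u_t,Z_t\rangle=\sum_k\var\sum_i\langle u_{k+i,i},\widetilde V_i\rangle.
\]
The right side lies between $\delta^2/3$ and $3$ times $\sum_{k,i}\var\langle u_{k+i,i},\widetilde V_i\rangle=\sum_t\var\langle u_t,Z_t\rangle$. This proves (i).

{\it Step 3: the class}. Partition the space of block $t$ into half-open grid cubes of side $h_t$, and let $Q_t(y)$ be the cube containing $y$. Call $\theta\in\Theta$ {\it good} if, for each $t$, every coordinate of $\theta_t$ is at distance more than $g_t$ from $h_t\mathbb Z$. Let $\mathcal A$ be the countable class of sets
\[
A_\theta=\{z\in\eR^m:z_t\in Q_t(\theta_t)\text{ for some }t\},\qquad\theta\text{ good}.
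\]

Let $\theta,\theta'$ be good, and suppose that they have the same cubes in blocks $a$ and $b$, where $a<b$. For $c>b$, (\ref{share}) shows that every coordinate of $\theta_c-\theta'_c$ has absolute value at most $2h_b/\eta\le40nh_{c-1}=g_c$. So $\theta$ and $\theta'$ have the same cube in block $c$.

Call a pair (block, cube) an atom, and associate with each good $\theta$ the set of its $n$ atoms. This family of sets has VC dimension at most two. Indeed, three atoms that belong to one member lie in distinct blocks $a<b<c$, and every member that contains the first two contains the third. Now $k$ points of $\eR^m$ have at most $nk$ atoms in all, and the trace of $A_\theta$ on the points is determined by which of these atoms belong to $\theta$. By Sauer's lemma there are at most $(nk)^2$ traces. Shattering requires $2^k\le(nk)^2$, so $k\lesssim\log n$. This proves (ii).

{\it Step 4: the deviation}. Every coordinate of $V$ and of $\widetilde V$ has a unimodal density bounded by $1/2$. Hence $P(Z_1\in A_\theta)\le nh_n\le1/1600$. A coordinate of $V_t$ lies within $g_t$ of $h_t\mathbb Z$ with probability at most $2g_t(1/h_t+1/2)\le3/(40m)$. So $V$ is good with probability at least $37/40$. By Markov's inequality, $P(\delta\|\xi\|>g_1)\le1/100$.

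Thus, with probability at least $0.9$, the vector $\theta=V^{[0]}$ is good and $\widetilde V_t^{[0]}\in Q_t(\theta_t)$ for all $t$. Block $t$ of $Z_t$ is $\widetilde V_t^{[0]}$, so on this event $Z_1,\dots,Z_n$ all lie in $A_\theta$. This proves (iii). $\square$

\subsection{Proof of Theorem~\ref{thm.tal}}

We use the entropy method (Boucheron, Lugosi and Massart, 2013). For $H>0$, let $\Ent(H)=E(H\log H)-EH\log EH$. Write $Z=\zeta+\xi$, where $\zeta$ and $\xi$ are independent centered Gaussian elements with covariances $\Gamma-D$ and $D$. Given $\zeta$, the variables $Z_1,\dots,Z_n$ are independent. The following lemma is in the spirit of the entropy factorizations of Marton (2013) and Caputo and Salez (2024).

\begin{lemma}\label{lem.ent}
If $H=H(Z)$ is bounded and positive, then $\Ent(H)\le K\,E\,\Ent(H\mid\zeta)$.
\end{lemma}

{\bf Proof}. If $K=1$ then $\zeta=0$, so assume $K>1$. Split $\xi=\xi_1+\xi_2$ into independent parts with covariances $\Gamma/K$ and $D-\Gamma/K$. Then $\zeta'=\zeta+\xi_2$ has covariance $(1-1/K)\Gamma$, and $Z=\zeta'+\xi_1$. So $E(H\mid\zeta')$ has the law of $(P_sH)(Z)$, where $P_s$ is the Ornstein--Uhlenbeck semigroup of the law of $Z$ and $e^{-2s}=1-1/K$. The logarithmic Sobolev inequality of Gross (1975) gives $\Ent(P_sH)\le e^{-2s}\Ent(H)$. By Jensen's inequality,
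\[
\Ent\{E(H\mid\zeta)\}\le\Ent\{E(H\mid\zeta')\}\le(1-1/K)\Ent(H).
\]
The lemma follows from $\Ent(H)=E\,\Ent(H\mid\zeta)+\Ent\{E(H\mid\zeta)\}$. $\square$

\medskip
For a bounded function $T$ of independent variables and $\lambda\ge0$, Theorems 6.6 and 6.15 of Boucheron, Lugosi and Massart (2013) give
\begin{equation}\label{mlsi}
\Ent(e^{\lambda T})\le\frac{\lambda^2}2E\Big\{e^{\lambda T}\sum_t(T-T_t)^2\Big\},\qquad
\Ent(e^{\lambda T})\le\lambda^2E\Big\{e^{\lambda T}\sum_t(T-T'_t)_+^2\Big\}.
\end{equation}
Here $T_t\le T$ is any function that does not depend on the $t$-th variable, and $T'_t$ is $T$ with the $t$-th variable resampled. We apply (\ref{mlsi}) given $\zeta$. By Lemma~\ref{lem.ent}, both inequalities then hold unconditionally with an extra factor $K$.

By scaling and monotone convergence, we may assume that $b=1$ and that $\cF$ is finite. Put $\bar f_t=f_t-Ef(X_t)$ and $W=\max_f\sum_t\bar f_t(Z_t)^2$. Theorem~\ref{thm.sym} and (F1) give
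\[
EW\le\sup_f\sum_t\var f(X_t)+4\sqrt K\,E\Big\|\sum_t\eps_t\bar f_t(Z_t)^2\Big\|_\cF\le w.
\]
Let $W_t$ be $W$ computed without term $t$. Then $0\le W-W_t\le1$ and $\sum_t(W-W_t)\le W$. With $\psi(\lambda)=\log Ee^{\lambda W}$, the first inequality in (\ref{mlsi}) yields $(\psi/\lambda)'\le K\psi'/2$. Integrating over $(0,1/K]$ gives
\begin{equation}\label{mgfW}
\log Ee^{W/K}\le2w/K.
\end{equation}

Let $Z'$ be a copy of $Z$ that is conditionally independent of $Z$ given $\zeta$, and let $W'$ be $W$ computed from $Z'$. Let $S'_t$ be $S$ with $Z_t$ replaced by $Z'_t$. Evaluating at a function $f$ that attains $S$ shows that
\[
V:=\sum_t(S-S'_t)_+^2\le2W+2W'.
\]
By the Cauchy--Schwarz inequality and (\ref{mgfW}), $\log Ee^{V/(4K)}\le2w/K$. The duality inequality $E(HU)\le\Ent(H)+EH\log Ee^U$, with $H=e^{\lambda S}$ and $U=V/(4K)$, now gives
\[
\Ent(e^{\lambda S})\le K\lambda^2E(Ve^{\lambda S})\le K\lambda^2\{4K\,\Ent(e^{\lambda S})+8wEe^{\lambda S}\}.
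\]
For $0\le\lambda\le1/(4K)$ it follows that $\Ent(e^{\lambda S})\le11Kw\lambda^2Ee^{\lambda S}$. Dividing by $\lambda^2Ee^{\lambda S}$ and integrating, we get
\[
\log Ee^{\lambda(S-ES)}\le11Kw\lambda^2.
\]
Chernoff's bound with $\lambda=\min[\{x/(11Kw)\}^{1/2},1/(4K)]$ completes the proof. $\square$

\subsection{Proof of Theorem~\ref{thm.vc}}

Let $q=\max(x,2)$. Since $P(S>e\|S\|_q)\le e^{-x}$, it suffices to bound $\|S\|_q$. We use Theorem~\ref{thm.log} at fine scales and ordinary chaining at coarse scales.

{\it Step 1: fine scales}. Let $\cH$ be a class with $|h|\le1$ and $\bar Ph^2\le\tau^2\le1$, which can be covered by $(A/u)^{2v}$ balls of radius $u$ in every $L^2(Q)$. Put $\Lambda=v\log(A/\tau)+q$ and $\omega=\sup_r\|R^{(r)}\|_q/n\le1$, with $R^{(r)}$ computed for $\cH$. Let
\[
\tau_r^2=\max\Big\{\tau^2,\ \sup_hn^{-1}\sum_th(X_t^{(r)})^2\Big\}.
\]
By (F2) given the data, and because $\tau\le\tau_r\le1$, we have $\omega\lesssim(\Lambda/n)^{1/2}\sup_r\|\tau_r\|_q$. Theorem~\ref{thm.log}, applied to $X^{(r)}$ and the squares of the functions, together with (F1) gives
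\[
\|\tau_r\|_q^2\le\|\tau_r^2\|_q\le\tau^2+4L\omega.
\]
Solving for $\omega$ yields $\omega\lesssim\tau(\Lambda/n)^{1/2}+L\Lambda/n$. By Theorem~\ref{thm.log} again, the supremum $S_\cH$ of the centered sums over $\cH$ satisfies
\begin{equation}\label{fine}
\|S_\cH\|_q\lesssim L\tau\sqrt{n\Lambda}+L^2\Lambda.
\end{equation}

{\it Step 2: coarse scales}. We use the Gaussian Brascamp--Lieb inequality in the form given by Chen, Dafnis and Paouris (2015, Theorem~1): if $\Gamma\preceq M\Delta$, then for nonnegative measurable $\varphi_t$,
\begin{equation}\label{BL}
E\prod_t\varphi_t(Z_t)\le\prod_t\{E\varphi_t(Z_t)^M\}^{1/M}.
\end{equation}
Their statement is finite-dimensional. It extends to bounded functions on $\eH$ by conditioning each $\varphi_t(Z_t)$ on finitely many coordinates of $Z_t$ and using martingale convergence.

If $|h|\le2$ and $|\lambda|\le1/(4M)$, then (\ref{BL}) and the bound $e^y\le1+y+y^2$ for $|y|\le1$ give
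\[
\log E\exp\Big[\lambda\sum_t\{h(X_t)-Eh(X_t)\}\Big]\le M\lambda^2n\bar Ph^2.
\]
By Chernoff's bound and a union bound, the maximum of the absolute centered sums over $m$ such functions with $\bar Ph^2\le s^2$ has $L^q$ norm at most a constant times
\begin{equation}\label{coarse}
s\sqrt{Mn(\log m+q)}+M(\log m+q).
\end{equation}

Choose the integer $J$ with $\ell^2\le2^J<2\ell^2$. For $0\le j\le J$, let $\pi_jf\in\cF$ be a nearest point to $f$ in a minimal $\sigma2^{-j}$-net in $L^2(\bar P)$, and put $\pi_{-1}f=0$. At level $j$ there are at most $(2^jA/\sigma)^{2v}$ links $\pi_jf-\pi_{j-1}f$, each with $L^2(\bar P)$ norm at most $3\sigma2^{-j}$. Summing (\ref{coarse}) over $j\le J$ gives at most a constant times
\[
\sigma\sqrt{Mn\{v\log(A/\sigma)+q\}}+M\ell^2\{v\log(A\ell/\sigma)+q\}.
\]
The class of remainders $(f-\pi_Jf)/2$ satisfies the assumptions of Step 1 with $\tau=\sigma2^{-J}$. Here $L\tau\le4\sqrt M\sigma/\ell$ and $\Lambda\lesssim v\log(A\ell/\sigma)+q$, so (\ref{fine}) is bounded by a constant times the same expression. $\square$

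\subsection{Proof of Theorem~\ref{thm.donsker}}

{\it Finite-dimensional convergence}. Theorem~\ref{thm.sym} with $\Phi(x)=x^2$ gives
\begin{equation}\label{varbd}
\var\sum_tg_t(Z_t)\le16K\sum_t\var g_t(Z_t).
\end{equation}
Polynomials in finitely many standardized principal component scores of $Z_1$ are dense in $L^2$ of its law. By (\ref{varbd}) and the Cram\'er--Wold device, it suffices to prove asymptotic normality and convergence of the variance for one such polynomial. Decompose it into its Hermite components.

The normalized sum of the linear component is Gaussian, and its variance converges by assumption. Applied to linear functions, (\ref{varbd}) shows that the scores have a bounded spectral density matrix. Their auto- and cross-covariances are therefore square summable. Theorem~4 of Arcones (1994) states that a square integrable function of Hermite rank $k$ of a stationary Gaussian vector sequence obeys the central limit theorem, with convergent variance, when the $k$-th powers of these covariances are absolutely summable. This covers every component of degree $k\ge2$. Components of different degrees lie in different Wiener chaoses and are uncorrelated. For such vectors, convergence of each component to a normal law implies joint convergence (Peccati and Tudor, 2005).

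{\it Equicontinuity}. The class $\cF$ is totally bounded in $L^2(P)$. Let $\cH_\delta=\{f-g:f,g\in\cF,\ P(f-g)^2\le\delta^2\}$ and $\tau_n=\sup_{h\in\cH_\delta}\|h\|_{(n)}$, where the norm is taken at the sample. By (F2) and the concavity of $\mathcal J$,
\begin{equation}\label{equi}
n^{-1/2}E_\eps\Big\|\sum_t\eps_th(X_t)\Big\|_{\cH_\delta}\lesssim\|F\|_{(n)}\,\mathcal J\Big(\frac{\tau_n}{\|F\|_{(n)}}\Big)\le\mathcal J(\delta)\Big(\|F\|_{(n)}+\frac{\tau_n}\delta\Big).
\end{equation}
Fix $b>0$ and split $h^2$ according to whether $F\le b$. Apply Theorem~\ref{thm.sym} and (F1) to the bounded part, and then use the first bound in (\ref{equi}) with $\tau_n\le2\|F\|_{(n)}$. This gives
\[
E\tau_n^2\le\delta^2+Cb\sqrt{K/n}\,\mathcal J(2)(PF^2)^{1/2}+4P\{F^2I(F>b)\}.
\]
Letting $n\to\infty$ and then $b\to\infty$, we find that $\limsup_nE\tau_n^2\le\delta^2$. Theorem~\ref{thm.sym} and (\ref{equi}) now yield
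\[
\limsup_nE\|\mathbb G_n\|_{\cH_\delta}\lesssim\sqrt K\,\mathcal J(\delta)\{(PF^2)^{1/2}+1\},
\]
which tends to zero with $\delta$. Weak convergence follows from Theorems 1.5.4 and 1.5.7 of van der Vaart and Wellner (1996). $\square$

\subsection{Proofs of Theorem~\ref{thm.cov} and Proposition~\ref{prop.quant}}

\begin{lemma}\label{lem.hilbert}
Suppose that Condition~\ref{c1} holds. For $k\le m$, let $g_{tk}$ map $\eH$ into a separable Hilbert space, with $E\|g_{tk}(Z_t)\|^2\le\nu$. Let $q\ge2$ and $u=q+\log m$, and suppose that
\[
B=\sup_r\Big\|\max_{t,k}\|g_{tk}(Z_t^{(r)})\|\Big\|_q<\infty.
\]
Then
\[
\Big\|\max_k\Big\|\sum_t\{g_{tk}(Z_t)-Eg_{tk}(Z_t)\}\Big\|\Big\|_q\lesssim L\sqrt{n\nu u}+L^2uB.
\]
\end{lemma}

{\bf Proof}. Let $T_r^2=\max_k\sum_t\|g_{tk}(Z_t^{(r)})\|^2$ and $T=\sup_r\|T_r\|_q\le\sqrt nB$. By Theorem~\ref{thm.log} and (F3), the left side is at most $eL\sqrt u\,T$. Next apply Theorem~\ref{thm.log} to $Z^{(r)}$ and the real functions $\|g_{tk}\|^2$, with $\Phi(x)=x^{q/2}$. Use (F3), the bound $\sum_t\|g_{tk}\|^4\le\max_t\|g_{tk}\|^2\sum_t\|g_{tk}\|^2$ and the Cauchy--Schwarz inequality. The result is
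\[
\|T_r\|_q^2=\|T_r^2\|_{q/2}\le n\nu+eL\sqrt u\,BT.
\]
Hence $T\le\sqrt{n\nu}+eL\sqrt u\,B$, which proves the lemma. $\square$

\medskip
{\bf Proof of Theorem~\ref{thm.cov}}. We have $\|X_{tj}\otimes X_{tk}\|_\cS=\|X_{tj}\|\,\|X_{tk}\|$, whose second moment is at most $\nu$. For (i), apply Lemma~\ref{lem.hilbert} with $m=p^2$ and $q=2$. Here $B\le\mu^2(np)^{2/a}$, because $X_t^{(r)}$ has the law of $X_t$.

For (ii), apply the lemma to the truncated terms, with $q=\max(x,2)$ and $B\le\tau$, and use Markov's inequality. Since $(y-\tau)_+\le y^2/\tau$, the bias of each entry is at most $\nu/\tau$. With $u\lesssim\log(2p)+x$, the total error is at most a constant times $(\nu u/n_*)^{1/2}+\tau u/n_*+\nu/\tau$. The choice of $\tau$ gives the claim. $\square$

\medskip
{\bf Proof of Proposition~\ref{prop.quant}}. Let $S$ be the supremum of the centered sums of $\varrho(Y_t,\langle\beta,X_t\rangle)-\varrho(Y_t,0)$ over $\beta\in\mathcal B$. By continuity, it can be taken over a countable dense subset. The excess risk is at most $2S/n$.

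Split the times into odd and even ones. In each class the pairs $(Z_t,Z_{t+1})$ are disjoint, so they satisfy Condition~\ref{c2} with the same $K$. Let $q=\max(x,2)$. By Theorem~\ref{thm.sym}, (F1) and (F3), each class contributes to $\|S\|_q$ at most
\[
8\sqrt K\,b\,\Big\|\max_j\Big\|\sum_t\eps_tX_{tj}\Big\|\Big\|_q\le8e\,b\sqrt{Kn(q+\log p)}.
\]
Markov's inequality completes the proof. $\square$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Adams, T. M. and Nobel, A. B. (2010). Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. {\it Ann. Probab.} 38, 1345--1367.
\item Arcones, M. A. (1994). Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\it Ann. Probab.} 22, 2242--2274.
\item Arcones, M. A. and Yu, B. (1994). Central limit theorems for empirical and $U$-processes of stationary mixing sequences. {\it J. Theoret. Probab.} 7, 47--71.
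\item Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. {\it Ann. Statist.} 43, 2055--2085.
\item Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. {\it Ann. Statist.} 43, 1535--1567.
\item Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. {\it Ann. Statist.} 36, 2577--2604.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). {\it Concentration Inequalities}. Oxford University Press.
\item Bryc, W. and Smole\'nski, W. (1993). Moment conditions for almost sure convergence of weakly correlated random variables. {\it Proc. Amer. Math. Soc.} 119, 629--635.
\item Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. {\it J. R. Stat. Soc. B} 80, 551--577.
\item Caputo, P. and Salez, J. (2024). Entropy factorization via curvature. arXiv preprint.
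\item Catoni, O. and Giulini, I. (2018). Dimension-free PAC-Bayesian bounds for the estimation of the mean of a random vector. arXiv preprint.
\item Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. {\it Adv. Math.} 280, 643--689.
\item Dagan, Y., Daskalakis, C., Dikkala, N. and Jayanti, S. (2019). Learning from weakly dependent data under Dobrushin's condition. {\it Conference on Learning Theory}. arXiv:1906.09247.
\item Fang, Q., Guo, S. and Qiao, X. (2022). Finite sample theory for high-dimensional functional/scalar time series with applications. {\it Electron. J. Stat.} 16, 527--591.
\item Gin\'e, E. and Zinn, J. (1984). Some limit theorems for empirical processes. {\it Ann. Probab.} 12, 929--989.
\item Gross, L. (1975). Logarithmic Sobolev inequalities. {\it Amer. J. Math.} 97, 1061--1083.
\item Guo, S. and Qiao, X. (2018). A general theory for large-scale curve time series via functional stability measure. arXiv:1812.07619.
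\item Guo, S. and Qiao, X. (2023). On consistency and sparsity for high-dimensional functional time series with application to autoregressions. {\it Bernoulli} 29, 451--472.
\item Hill, J. B. (2025). Symmetrization for high dimensional dependent random variables. arXiv:2506.00547.
\item Ledoux, M. and Talagrand, M. (1991). {\it Probability in Banach Spaces}. Springer.
\item Marton, K. (2013). An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces. {\it J. Funct. Anal.} 264, 34--61.
\item Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer--Major--Donsker principles. arXiv:2610.09404.
\item Mohri, M. and Rostamizadeh, A. (2009). Rademacher complexity bounds for non-i.i.d.\ processes. {\it Advances in Neural Information Processing Systems} 21.
\item Peccati, G. and Tudor, C. A. (2005). Gaussian limits for vector-valued multiple stochastic integrals. {\it S\'eminaire de Probabilit\'es XXXVIII}, 247--262.
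\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. {\it Lecture Notes in Math.} 1206, 167--241.
\item Pouzo, D. (2024). Maximal inequalities for empirical processes under general mixing conditions with an application to strong approximations. arXiv:2402.11394.
\item Shamir, A. (1979). How to share a secret. {\it Comm. ACM} 22, 612--613.
\item Talagrand, M. (1996). New concentration inequalities in product spaces. {\it Invent. Math.} 126, 505--563.
\item van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\item Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. {\it Theory Probab. Appl.} 16, 264--280.
\item Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. {\it Ann. Probab.} 22, 94--116.
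\end{list}

\end{document}
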